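# A telescoping proof that inv and minimaj are equidistributed on ordered multiset partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rhoades proved that the statistics inv and minimaj are equidistributed on ordered multiset partitions with given weight and number of blocks. Equivalently, the valley side of the Delta Conjecture satisfies $\mathrm{Val}_{n,k}(x;0,q)=\mathrm{Val}_{n,k}(x;q,0)$. We prove the equidistribution from the definitions in about a page. The hard step of the original proof, a symmetry established by a family of involutions, is replaced by one telescoping sum.

## 1. Introduction

### The theorem

An *ordered multiset partition* with $k$ blocks is a sequence $\mu=(B_1|\cdots|B_k)$ of nonempty finite sets of positive integers. The sets need not be disjoint. The *weight* of $\mu$ is $\beta=(\beta_1,\beta_2,\dots)$, where $\beta_a$ is the number of blocks containing $a$. Let $\mathcal{OP}_{\beta,k}$ be the set of those $\mu$ with weight $\beta$ and $k$ blocks.

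Let $W(\mu)$ be the set of words obtained by ordering each block arbitrarily and concatenating the blocks. With $\operatorname{maj}(w)=\sum_{i:\,w_i>w_{i+1}}i$, define

$$
\operatorname{inv}(\mu)=\sum_{s<s'}\#\{a\in B_s: a>\min B_{s'}\},
\qquad
\operatorname{minimaj}(\mu)=\min_{w\in W(\mu)}\operatorname{maj}(w).
$$

**Theorem A** (Rhoades [R]). *For every weak composition $\beta$ and every $k\ge 0$,*

$$
\sum_{\mu\in\mathcal{OP}_{\beta,k}}q^{\operatorname{inv}(\mu)}
=\sum_{\mu\in\mathcal{OP}_{\beta,k}}q^{\operatorname{minimaj}(\mu)} .
$$

This settled conjectures of Wilson [W] and of Haglund, Remmel and Wilson [HRW]. By [HRW, Proposition 4.1], it is equivalent to the following statement about the valley generating function, whose definition is recalled in Section 3.

**Theorem B** (Rhoades [R, Theorem 1.3]). *For all $n>k\ge0$, we have $\mathrm{Val}_{n,k}(x;0,q)=\mathrm{Val}_{n,k}(x;q,0)$.*

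### Previous proofs

* Rhoades [R] finds a recursion for each statistic by removing the last block. The two recursions differ by a rotation of the weight. To reconcile them, he proves that the minimaj generating function is symmetric, using involutions called switch maps. Their construction and verification take several pages of case analysis. Qiu and Wilson [QW] extend the theorem, again using switch maps.
* Benkart et al. [BCH+] construct a bijection from ordered multiset partitions to tuples of tableaux of column and ribbon shapes, which also proves this symmetry. From it they build a bijection carrying minimaj to a third statistic, maj. Wilson's insertion bijections [W] then carry maj to inv.
* The recent preprint of Bai, Gu, Lin, Qiu and Zhang [BGL+] proves the whole valley Delta Conjecture using the Dyck path algebra. Theorem B follows from the $q,t$-symmetry of $\Delta'_{e_k}e_n$.

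The symmetry of the inv generating function is also known independently of minimaj. Wilson [W] deduces it from his bijections. Shin [S] proves it, along with stronger results, one adjacent transposition at a time. He uses a two-letter transfer operator, a Gaussian binomial identity, and a gluing argument for the remaining letters. His operator, at $z=1/q$, is the case $m=2$ of the operator $T$ below.

### What is new

The contribution is the proof. We keep Rhoades's two recursions and change the rest.

1. To reconcile the recursions, it suffices to know symmetry on the **inv** side. Nothing about minimaj is needed beyond its recursion.
2. That symmetry follows, in all variables at once, from the telescoping identity $TP_j=q^{-j}(P_{j+1}-P_j)$ of Lemma 2. Here $T$ is the operator that appends a block, and the $P_j$ are visibly symmetric products. I have not found this identity in the literature.
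3. The minimaj recursion is derived directly from the definition as a minimum, without constructing the minimizing word.

Section 2 is the complete proof of Theorem A. It uses no involutions, tableaux, $q$-binomial identities or symmetric function theory. Rhoades quotes [HRW] for the passage to Theorem B. We prove that passage too, in Section 3, so neither theorem relies on a cited result.

## 2. Proof of Theorem A

Fix $m\ge1$ and allow only letters in $[m]=\{1,\dots,m\}$. Put $x^\mu=\prod_s\prod_{a\in B_s}x_a$ and

$$
I_k(x_1,\dots,x_m)=\sum_\mu q^{\operatorname{inv}(\mu)}x^\mu,
\qquad
M_k(x_1,\dots,x_m)=\sum_\mu q^{\operatorname{minimaj}(\mu)}x^\mu,
$$

where $\mu$ runs over all $k$-tuples of nonempty subsets of $[m]$. Thus $I_0=M_0=1$. Theorem A says that $I_k=M_k$ for all $k$ and $m$.

### Appending a block

For $r\in[m]$, let $h_r(\mu)$ be the number of letters of $\mu$ greater than $r$, counted with multiplicity. Let $\rho_r$ be the rotation of $[m]$ sending $r+1,\dots,m,1,\dots,r$ to $1,\dots,m$ respectively. It acts letter by letter on words and on ordered multiset partitions.

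The first lemma is a form of the recursions in [R, Section 3.3]. The same rotation underlies Han's bijection between maj and inv; see [CFL].

**Lemma 1.** *If $B\subseteq[m]$ has minimum $r$, then*

$$
\operatorname{inv}(\mu|B)=\operatorname{inv}(\mu)+h_r(\mu),
\qquad
\operatorname{minimaj}(\mu|B)=\operatorname{minimaj}(\rho_r\mu)+h_r(\mu).
$$

*Proof.* The first formula is immediate from the definition. For the second, write $\chi(\cdot)$ for the indicator of a statement. For all $a,b\in[m]$,

$$
\chi(a>b)=\chi(\rho_ra>\rho_rb)+\chi(a>r)-\chi(b>r),
$$

because $\rho_r$ reverses the order of $a$ and $b$ precisely when exactly one of them exceeds $r$.

Let $w=w_1\cdots w_p\in W(\mu)$ and put $w_{p+1}=r$. Take $(a,b)=(w_i,w_{i+1})$, multiply by $i$, and sum over $1\le i\le p$. Since $\rho_r(r)=m$, the rotated word has no descent at position $p$. The last two terms sum to $\sum_{i\le p}\chi(w_i>r)=h_r(\mu)$. Hence

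$$
\operatorname{maj}(wr)=\operatorname{maj}(\rho_rw)+h_r(\mu). \tag{1}
$$

Now let $v$ be an ordering of $B$. If $v$ is increasing, then $\operatorname{maj}(wv)=\operatorname{maj}(wr)$. Otherwise $wv$ has a descent beyond position $p$, so $\operatorname{maj}(wv)>\operatorname{maj}(w)+p\ge\operatorname{maj}(wr)$. Therefore $\operatorname{minimaj}(\mu|B)$ is the minimum of (1) over $w\in W(\mu)$. As $\rho_rW(\mu)=W(\rho_r\mu)$, the formula follows. $\square$

The blocks with minimum $r$ have total weight

$$
c_r=x_r\prod_{i=r+1}^m(1+x_i).
$$

The factor $q^{h_r(\mu)}$ multiplies each of $x_{r+1},\dots,x_m$ by $q$, and $\rho_r$ relabels the letters. So Lemma 1 gives

$$
I_{k+1}=\sum_{r=1}^m c_r\,I_k(x_1,\dots,x_r,\;qx_{r+1},\dots,qx_m), \tag{2}
$$

$$
M_{k+1}=\sum_{r=1}^m c_r\,M_k(qx_{r+1},\dots,qx_m,\;x_1,\dots,x_r). \tag{3}
$$

These recursions differ only in the order of the arguments.

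### The telescoping sum

**Lemma 2.** *Each $I_k$ is symmetric in $x_1,\dots,x_m$.*

*Proof.* Define a $\mathbb Q(q)$-linear operator $T$ and symmetric polynomials $P_0=1,P_1,P_2,\dots$ by

$$
Tf=\sum_{r=1}^m c_r\,f(x_1,\dots,x_r,qx_{r+1},\dots,qx_m),
\qquad
P_j=\prod_{i=1}^m\prod_{s=0}^{j-1}(1+q^sx_i).
$$

Replacing $x_i$ by $qx_i$ multiplies $P_j$ by $(1+q^jx_i)/(1+x_i)$. In $TP_j$ these denominators cancel against the factors of $c_r$, so

$$
TP_j=P_j\sum_{r=1}^m x_r\prod_{i>r}(1+q^jx_i)
=q^{-j}P_j\sum_{r=1}^m\Big(\prod_{i\ge r}(1+q^jx_i)-\prod_{i>r}(1+q^jx_i)\Big).
$$

The last sum telescopes to $\prod_{i=1}^m(1+q^jx_i)-1$. Thus

$$
TP_j=q^{-j}\,(P_{j+1}-P_j). \tag{4}
$$

By (2), $I_k=T^kP_0$. By (4), this is a linear combination of $P_0,\dots,P_k$, so it is symmetric. $\square$

*Proof of Theorem A.* We have $I_0=M_0$. If $I_k=M_k$, then this polynomial is symmetric by Lemma 2. The right sides of (2) and (3) therefore agree term by term, and $I_{k+1}=M_{k+1}$. $\blacksquare$

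## 3. Proof of Theorem B

This section reproves the two valley cases of [HRW, Proposition 4.1]. With $x_i=0$ for $i>m$, they say that for $k\ge1$,

$$
\sum_{n\ge k}\mathrm{Val}_{n,k-1}(x;q,0)=I_k,
\qquad
\sum_{n\ge k}\mathrm{Val}_{n,k-1}(x;0,q)=M_k. \tag{5}
$$

Since $m$ is arbitrary and $\mathrm{Val}_{n,k-1}$ is homogeneous of degree $n$ in $x$, Theorem B follows from (5) and Theorem A. A reader content to quote (5), as [R] does, may skip this section.

### Definition of Val

We follow [HRW]. A *labelled Dyck path* of size $n$ is a sequence of $n$ rows $(a_i,\ell_i)$ of integers, with $a_i\ge0$ and $\ell_i\ge1$. We require $a_1=0$ and $a_{i+1}\le a_i+1$, with $\ell_{i+1}>\ell_i$ whenever $a_{i+1}=a_i+1$.

Row $i\ge2$ is a *contractible valley* if $a_i<a_{i-1}$, or if $a_i=a_{i-1}$ and $\ell_i>\ell_{i-1}$. Let $d_i$ count the $j>i$ such that either $a_j=a_i$ and $\ell_j>\ell_i$, or $a_j=a_i-1$ and $\ell_j<\ell_i$. Then

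$$
\mathrm{Val}_{n,k-1}(x;q,t)=\sum q^{\delta}\prod_{i=1}^n t^{a_i}x_{\ell_i},
\qquad
\delta=\sum_{i\notin V}d_i-|V|.
$$

The sum is over labelled Dyck paths of size $n$ together with a set $V$ of $n-k$ contractible valleys.

### Encoding by integers

Restrict the labels to $[m]$. Encode a row $(a,\ell)$ by the integer $u=\ell-ma$, and give it weight $y_u=t^ax_\ell$. Every integer $u\le m$ encodes exactly one row. The definitions become:

* the path conditions are $u_1>0$ and $u_{i+1}>u_i-m$;
* row $i$ is a contractible valley if and only if $u_i>u_{i-1}$;
* $d_i=\#\{j>i: u_i<u_j<u_i+m\}$.

Cut the sequence $u_1,\dots,u_n$ before each row not in $V$. This gives $k$ increasing runs. So the objects being summed, over all $n$, correspond bijectively to tuples $(C_1,\dots,C_k)$ of nonempty finite sets of integers $\le m$ whose minima $b_s=\min C_s$ satisfy

$$
b_1>0,\qquad \max C_s<b_{s+1}+m\quad(1\le s<k). \tag{6}
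$$

Say that an index $s$ *attacks* an entry $u$ of $C_p$ if $1\le s\le p$ and $b_s<u<b_s+m$. The rows in $V$ are the non-minimal entries of the sets, so

$$
\delta=\#\{\text{attacks}\}-\#\{\text{non-minimal entries}\}.
$$

### The case $t=0$

The surviving tuples have all $C_s\subseteq[m]$, and then (6) holds automatically. The attacks with $s=p$ number exactly one for each non-minimal entry. The attacks with $s<p$ are the inversions of $(C_k|\cdots|C_1)$. Hence $\delta=\operatorname{inv}(C_k|\cdots|C_1)$, which proves the first identity in (5).

### The case $q=0$

Put $b_0=m$. By (6), $b_{s-1}<b_s+m$ for all $s\ge1$. If an entry $u$ of $C_p$ exceeds some $b_s$ with $s\le p$, then the least such $s$ attacks it, because $u\le b_{s-1}<b_s+m$.

It follows that every non-minimal entry is attacked, so $\delta\ge0$. It also follows that no minimum is attacked if and only if $b_1\ge\dots\ge b_k$. Thus $\delta=0$ if and only if each non-minimal entry is attacked exactly once and

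$$
b_{s-1}-m<b_s\le b_{s-1}\qquad(1\le s\le k). \tag{7}
$$

Fix $b=(b_1,\dots,b_k)$ satisfying (7). The remaining requirements, namely (6) and the single attack, constrain each non-minimal entry separately. Such an entry must lie in $(b_k,m]$.

We claim that each integer $u\in(b_k,m]$ is allowed as a non-minimal entry of exactly one $C_p$. Let $s$ be least with $b_s<u$. We need $p\ge s$, and then $s$ attacks $u$. There are three cases.

* If $s=k$, then $p=k$ is the only choice, and it is allowed.
* If $s<k$ and $u<b_{s+1}+m$, then $p=s$ is allowed. Any $p>s$ gives a second attack, from $s+1$.
* If $s<k$ and $u\ge b_{s+1}+m$, then $u\ge b_{s'}+m$ for all $s'>s$. So (6) forces $p=k$. This is allowed, since no $s'>s$ attacks $u$.

This proves the claim. Each such $u$ may be used or omitted independently, so

$$
\sum_{n\ge k}\mathrm{Val}_{n,k-1}(x;0,t)
=\sum_{b\text{ satisfying }(7)}y_{b_1}\cdots y_{b_k}\prod_{b_k<u\le m}(1+y_u).
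$$

Rename $t$ as $q$ and call the right side $G_k(x_1,\dots,x_m)$. For $k=0$ the same expression gives $G_0=1$.

In $G_{k+1}$, collect the terms with $b_1=r$, where $r\in[m]$. They share the factor $y_r\prod_{r<u\le m}(1+y_u)=c_r$. What remains is the sum defining $G_k$, started at $r$ instead of $m$. Since $y_{u-m}=qy_u$ for all $u\le m$, this sum equals

$$
G_k(y_{r-m+1},\dots,y_r)=G_k(qx_{r+1},\dots,qx_m,x_1,\dots,x_r).
$$

So $G_k$ satisfies (3), and $G_k=M_k$. This proves (5), and with it Theorem B. $\blacksquare$

In particular, as stated in [R, Theorem 1.3], $\mathrm{Val}_{n,k}(x;0,q)$ may be added to the list of functions in [HRW, Theorem 4.1], since that list contains $\mathrm{Val}_{n,k}(x;q,0)$.

## 4. Two by-products

**The last block may be prescribed.** Fix $B\subseteq[m]$ with minimum $r$, and let $\mu$ run over $k$-tuples of nonempty subsets of $[m]$. By Lemma 1, Lemma 2 and Theorem A,

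$$
\sum_\mu q^{\operatorname{inv}(\mu|B)}x^\mu
=I_k(x_1,\dots,x_r,qx_{r+1},\dots,qx_m)
=\sum_\mu q^{\operatorname{minimaj}(\mu|B)}x^\mu .
$$

This contains Rhoades's refinement by the size of the last block. It also contains the inv–minimaj equidistribution of Qiu and Wilson [QW], in which the smallest letter is barred from the last block.

**The common distribution.** Let $L$ be the $\mathbb Q(q)$-linear map $z^j\mapsto P_j$. Identity (4) says that $T(Lf)=L\big((z-1)f(z/q)\big)$ for every polynomial $f(z)$. Hence $I_k=L\big(\prod_{s=0}^{k-1}(q^{-s}z-1)\big)$. Expanding the product by the finite $q$-binomial theorem gives

$$
I_k=M_k=q^{-\binom k2}\sum_{j=0}^k(-1)^{k-j}q^{\binom{k-j}2}{k\brack j}_q\,P_j .
$$

For example, $I_2=q^{-1}\big(P_2-(1+q)P_1+q\big)$. Its coefficient of $x_1x_2x_3$ is $2+3q+q^2$ and its coefficient of $x_1^2x_2$ is $1+q$, in agreement with the computation of $\mathrm{Val}_{3,1}(x;0,q)$ in [R].

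This closed formula is known. Up to a plethystic substitution, it appears in Garsia, Haglund, Remmel and Yoo [GHRY, Section 4], where it is derived from the Hall–Littlewood expansion of Haglund, Rhoades and Shimozono [HRS].

## References

Statement and section numbers refer to the arXiv versions.

[BCH+] G. Benkart, L. Colmenarejo, P. E. Harris, R. Orellana, G. Panova, A. Schilling and M. Yip, *A minimaj-preserving crystal on ordered multiset partitions*, Adv. in Appl. Math. 95 (2018). arXiv:1707.08709.

[BGL+] H. Bai, F. Gu, Z. Lin, D. Qiu and M. Zhang, *A proof of the Theta conjecture*, preprint (2026). arXiv:2611.12451.

[CFL] W. Y. C. Chen, N. J. Y. Fan and T. X. S. Li, *Han's bijection via permutation codes*. arXiv:1004.3202.

[GHRY] A. Garsia, J. Haglund, J. B. Remmel and M. Yoo, *A proof of the Delta Conjecture when $q=0$*, Ann. Comb. 23 (2019). arXiv:1710.07078.

[HRS] J. Haglund, B. Rhoades and M. Shimozono, *Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture*, Adv. Math. 329 (2018). arXiv:1609.07575.

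[HRW] J. Haglund, J. B. Remmel and A. T. Wilson, *The Delta Conjecture*, Trans. Amer. Math. Soc. 370 (2018). arXiv:1509.07058.

[QW] D. Qiu and A. T. Wilson, *The valley version of the Extended Delta Conjecture*, J. Combin. Theory Ser. A 175 (2020). arXiv:1907.00268.

[R] B. Rhoades, *Ordered set partition statistics and the Delta Conjecture*, J. Combin. Theory Ser. A 154 (2018). arXiv:1605.04007.

[S] H. Shin, *Exchange identities and symmetric slices of the valley Delta conjecture*, preprint (2026). arXiv:2606.14877.

[W] A. T. Wilson, *An extension of MacMahon's equidistribution theorem to ordered multiset partitions*, Electron. J. Combin. 23(1) (2016), P1.5. arXiv:1508.06261.
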